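\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title{Forbidden singularities for moduli of maps in fixed genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
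\maketitle

\begin{abstract}
We study the singularities of Hilbert schemes of nodal curves and of stacks of stable maps when the genus of the curves and the dimension of the target are fixed; the target itself and the degree are arbitrary. Without these restrictions every singularity occurs, by Vakil's ``Murphy's law.'' We prove that the law fails in every fixed genus and dimension, even if one discards nilpotents and looks at a single branch of the moduli space. In particular, it fails for rational curves on any complex projective variety. For nodal curves in possibly singular targets of dimension $n\geq2$ we find the exact threshold: all singularities of dimension $d$ occur if and only if $d<n$. We also give explicit forbidden singularities, and show that every reduced singularity of dimension at most $n-3$ occurs, up to nilpotents, with a smooth target.
\end{abstract}

\pagebreak
\tableofcontents

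\section{Introduction}

Spaces of curves in a projective variety have been known to behave badly since Mumford found an everywhere non-reduced component of the Hilbert scheme of space curves \cite{Mumford}. The expectation that no pathology is excluded became known as Murphy's law \cite{HM}. Vakil turned it into a theorem \cite{Vakil}: up to smooth parameters, every singularity defined over the integers occurs on the Hilbert scheme of smooth curves in a projective space, and on a Kontsevich stack $\Mbar_{g,m}(X,\beta)$ of stable maps.

The genus of Vakil's curves depends on the singularity to be produced. In most applications the genus is given in advance. Birational geometry and quantum cohomology use rational curves of all degrees on one variety, and higher Gromov--Witten invariants are computed one genus at a time. Much is known in this setting when the target is special. For a convex target the genus zero stacks are smooth \cite{FP}, and for projective space the genus one stacks have explicit local equations \cite{VZ,HL}. There are also strong results for hypersurfaces of low degree \cite{HRS,GH}. These results depend on the geometry of the particular target. For a general target, the numbers of variables and of equations in a local chart are both unbounded, as is the number of components of the curve. To our knowledge it has not been decided whether Murphy's law survives when the genus and the dimension are fixed, even for rational curves on threefolds.

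The closest earlier result that we know is due to Corrigan, Nabijou and Simms \cite{CNS}, who weigh the genus against the rank of the target for the toric (``virtual'') singularities of spaces of logarithmic maps. They obtain every toric singularity in genus zero when the rank is unbounded, and exclude certain cones in rank one by counting generators of monoids. Here we settle the question for the actual singularities of the ordinary moduli spaces. Our main result is as follows.

\begin{quotation}
\noindent\textbf{Theorem} \textit{Fix $g\geq0$ and $n\geq2$. Every singularity of dimension less than $n$ occurs on the Hilbert scheme of nodal curves of genus $g$ in some projective scheme of dimension at most $n$. For every $d\geq n$ there is an irreducible $d$-dimensional singularity, defined over $\QQ$, which does not occur on any branch of the reduction of any such Hilbert scheme, even up to smooth parameters. For $d\geq n+3$ there is a singularity which is excluded in the same sense from all the stacks $\Mbar_{g,m}(X,\beta)$ with $\dim X\leq n$.}
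\end{quotation}

Some of the forbidden singularities are very simple. For example, $\CC^d/\{\pm1\}$ does not occur for genus zero stable maps to any threefold once $d\geq336$.

The obstruction comes from the way functions on the moduli space are made. Its local ring is generated by functions which record where the moving curve crosses a fixed hypersurface. We show that on a $d$-dimensional component these functions have few jets: their $K$-jets span a space of dimension $O(K^n)$, with a constant depending only on $d$, $g$ and $n$. This uses the integration of cohomology classes over moving cycles, due to Andreotti and Norguet \cite{AN}. A finer count of parameters then gives the exact threshold.

Section \ref{Families} introduces these functions and proves the two bounds on their jets. In Section \ref{Singularities} we deduce the theorem, and construct smooth targets on which a prescribed singularity of small dimension does occur. Section \ref{Conclusion} lists what remains open.

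\subsection{Conventions on Singularities}

We work over $\CC$. A \emph{target} is a projective scheme $W$, embedded in a projective space $\PP$; it may be singular, reducible or non-reduced. We write $H_g(W)$ for the open subscheme of its Hilbert scheme which parametrizes connected nodal curves of arithmetic genus $g$ and arbitrary degree. Smooth curves count as nodal.

A \emph{singularity} is the analytic germ of a scheme of finite type at a closed point. Germs $B$ and $S$ have the \emph{same type} if $B\times\CC^a\cong S\times\CC^b$ for some $a,b$. Germs related by a smooth morphism have the same type, so the notion extends to algebraic stacks. A \emph{branch} is an irreducible component of the reduction of a germ. We say that $S$ \emph{appears on a branch} of a scheme or stack if some branch, at some point, has the same type as $S$. For a reduced irreducible $S$ this asks less than Murphy's law does.

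\section{Families of Curves and Their Jets}\label{Families}

Throughout this section $\dim W\leq n$. Our aim is to obtain estimates which do not depend on $W$, on the degree of the curves, or on the number of their components.

\subsection{Evaluation functions}

Describing a moving cycle by its intersections with transverse slices is a classical device (cf.\ \cite{Barlet}). We use it in the following form.

\begin{defn}[Evaluation function]
Let $\cC\to B$ be a flat family of curves over a germ $(B,y)$, with central fibre $C$, and let $F:\cC\to Z$ be a holomorphic map to a manifold. Let $p$ be a smooth point of $C$. Let $z,h$ be holomorphic functions near $F(p)$ such that $z\circ F|_C$ has a simple zero at $p$. The equation $z\circ F=0$ defines a section $\sigma:B\to\cC$ through $p$. We call
\[
\epsilon=h\circ F\circ\sigma\in\cO_{B,y}
\]
an \emph{evaluation function} of $F$, taken at $p$.
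\end{defn}

If $Z\to Z'$ is a map of manifolds, an evaluation function of the composite $\cC\to Z'$ is also an evaluation function of $F$.

Suppose that $F|_C$ is an immersion. A tangent vector $\xi\in T_yB$ then determines a normal vector field along the smooth part of $C$. Its value at $p$ has a unique lift $\tilde\xi\in T_{F(p)}Z$ with $dz(\tilde\xi)=0$, and
\begin{equation}\label{deriv}
d\epsilon(\xi)=dh(\tilde\xi).
\end{equation}

\begin{lemma}\label{span}
Let $[C]\in H_g(W)$, and let $P\subset C$ be a finite set. The cotangent space of $H_g(W)$ at $[C]$ is spanned by differentials of evaluation functions of the map from the universal curve to $\PP$. It suffices to use those taken at points outside $P$, with $z$ and $h$ affine-linear on an affine chart of $\PP$.
\end{lemma}
\begin{proof}
The tangent space is contained in $\mathrm{Hom}(I_{C/\PP},\cO_C)$. Since $C$ is reduced, a non-zero element is a normal field which is non-zero at infinitely many smooth points. By \eqref{deriv}, one of the stated functions has non-zero derivative along it.
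\end{proof}

\subsection{Maximal families}

Smooth parameters will later be removed by imposing incidence conditions, so we allow any number of these from the start. For closed subsets $\Lambda_1,\dots,\Lambda_s\subset\PP$, let $H_g(W;\Lambda)$ be the reduced scheme of tuples $(C,q_1,\dots,q_s)$, where $[C]\in H_g(W)$ and the $q_j\in C\cap\Lambda_j$ are distinct smooth points of $C$.

\begin{defn}[Maximal family]
A \emph{maximal family} of genus $g$ in $W$ is an irreducible component of some $H_g(W;\Lambda)$.
\end{defn}

Fix a maximal family $Y$ of dimension $d\geq1$, and put
\begin{equation}
D=d+(n-1)g .
\end{equation}

\subsubsection{\textit{The varieties swept out by the curves}}

There is a smooth irreducible variety $U$, \'etale over $Y$, over which the universal curve is obtained by gluing smooth families $\cC_v\to U$ along pairs of disjoint sections. Here $v$ runs over the vertices of the dual graph, and the fibres of $\cC_v$ are connected of genus $g_v$. A section of $\cC_v$ is called \emph{special} if it lies over a node or is one of the $q_j$. We shrink $U$ freely in what follows.

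A \emph{model} for $v$ is a smooth projective variety $Z_v$ with a birational morphism onto the closure of the image of $\cC_v$ in $W$. Models exist by \cite{Hironaka}. The rational map $\cC_v\dashrightarrow Z_v$ is defined outside a set of codimension at least two, and such a set does not dominate $U$. So we may assume that it is a morphism $F_v:\cC_v\to Z_v$.

On each fibre $C_v$ we get an immersion $f_v:C_v\to Z_v$, because the composite to $\PP$ is an immersion. Let $N_v$ be its normal bundle, and set
\[
r_v=\dim Z_v-1\leq n-1,\qquad \delta_v=\deg N_v=-K_{Z_v}\cdot C_v+2g_v-2 .
\]
The map $F_v$ is dominant, hence generically submersive. Thus for general $y\in U$ the normal fields coming from $T_yU$ generate $N_v$ at the generic point of $C_v$. In particular $\delta_v\geq0$, and $N_v$ is trivial if $\delta_v=0$. \emph{We choose each model so that $\delta_v$ is as small as possible.}

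For a special section $p$ of $\cC_v$, put $x_p=F_v\circ p:U\to Z_v$, and let $Z_p$ be the closure of its image. The next lemma is a form of Zariski's process of blowing up the centre of a valuation (cf.\ \cite[Lemma 2.45]{KM}).

\begin{lemma}\label{codim}
Each $Z_p$ has codimension at most one in $Z_v$.
\end{lemma}
\begin{proof}
Suppose not. Let $\pi:Z'\to Z_v$ be a resolution of the blow-up along $Z_p$. The Jacobian divisor $K_{Z'}-\pi^*K_{Z_v}$ is effective, and its support contains $\pi^{-1}(Z_p)$, which is a union of exceptional divisors. The lift of a general curve $C_v$ meets this support at $p$ and is not contained in it. So $Z'$ is a model with smaller $\delta_v$, a contradiction.
\end{proof}

If an edge $e$ joins sections $p$ of $\cC_v$ and $p'$ of $\cC_w$, put $x_e=(x_p,x_{p'})$. Let $Z_e\subset Z_v\times Z_w$ be the closure of its image. By Lemma \ref{codim},
\begin{equation}\label{edge}
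\dim Z_e\geq\max(r_v,r_w).
\end{equation}
We shrink $U$ once more, so that the following hold at each of its points.
\begin{enumerate}
\item[(a)] The image of the point in $H_g(W;\Lambda)$ lies on no component other than $Y$.
\item[(b)] Each $f_v(C_v)$ meets the open set where $Z_v$ is isomorphic to its image in $W$, and $F_v$ is submersive at some point of $C_v$.
\item[(c)] The maps $x_p$ and $x_e$ are submersions to the smooth loci of $Z_p$ and $Z_e$.
\end{enumerate}
A \emph{general point} of $Y$ will mean a point in the image of this $U$, and we identify the germs of $U$ and $Y$ there.

\subsubsection{\textit{A dimension count}}

Choose a rooted spanning tree $\mathcal T$ of the dual graph. If $e\in\mathcal T$ joins a parent $v$ to a child $w$, set
\[
\eta_e=\dim Z_e-r_v\geq0 .
\]
The following estimate is the only place where the maximality of $Y$ is used.

\begin{propn}\label{count}
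We have $\sum_v\delta_v+\sum_{e\in\mathcal T}\eta_e\leq D$.
\end{propn}
\begin{proof}
Let $s_v$ be the number of special sections of $\cC_v$. Let $\mathcal M_v$ be the stack of non-constant maps from smooth $s_v$-pointed curves of genus $g_v$ to $Z_v$. Its dimension at $f_v$ is at least the expected dimension
\[
(\dim Z_v-3)(1-g_v)-K_{Z_v}\cdot C_v+s_v=\chi(N_v)+s_v
\]
(see \cite[II.1]{Kollar} or \cite{Behrend}).

Inside $\prod_v\mathcal M_v$ define a closed substack $Y^+$ by two kinds of condition. Each marking $q_j$ must map to $Z_{q_j}$, and the pair of points over each node $e$ must map to $Z_e$. By (c) and Lemma \ref{codim}, near a point coming from $y\in U$ this takes at most one equation for each marking. It takes $r_v+r_w+2-\dim Z_e$ equations for an edge $e$ joining $v$ and $w$. Since $\sum s_v$ is $s$ plus twice the number of edges,
\begin{equation}\label{lower}
\dim_yY^+\geq\sum_v\chi(N_v)+\sum_e(\dim Z_e-r_v-r_w).
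\end{equation}

Each $Z_e$ lies over the diagonal of $W$, and each $Z_{q_j}$ lies over $\Lambda_j$. So the curves parametrized by $Y^+$ glue to pointed nodal curves which map to $W$ and satisfy the incidence conditions. Near $y$ these maps are closed embeddings, and we obtain a morphism from a neighbourhood of $y$ in $Y^+$ to $H_g(W;\Lambda)$. It is quasi-finite near $y$: the pointed curve determines its normalization and the special points on it up to relabelling, and the lifts to the $Z_v$ are unique by (b). It follows from (a) that $\dim_yY^+\leq d$.

Now $\chi(N_v)=\delta_v+r_v-r_vg_v$. An edge of $\mathcal T$ with child $w$ contributes $\eta_e-r_w$ to \eqref{lower}, and every vertex except the root is a child exactly once. By \eqref{edge}, each of the remaining $g-\sum g_v$ edges contributes at least $-(n-1)$. Hence $d\geq\sum\delta_v+\sum\eta_e-(n-1)g$.
\end{proof}

\subsubsection{\textit{Discarding components}}

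Although the curves may have very many components, a bounded number of them account for all evaluation functions.

\begin{propn}\label{few}
Let $y\in U$. There is a set $\cB$ of at most $2D+1$ vertices such that every evaluation function at $y$ of the map from the universal curve to $\PP$ is an evaluation function of $F_v$ for some $v\in\cB$.
\end{propn}
\begin{proof}
Let $w$ be a vertex with parent $v$. Let the tree edge $e$ between them join $p\in C_v$ to $p'\in C_w$. If $\eta_e=0$, then $Z_p$ is a divisor, and $Z_e\to Z_p$ is a local isomorphism at $x_e(y)$ by (c). Call $w$ \emph{passive} if $\delta_w=0$, $\eta_e=0$, and $f_v$ is transverse to $Z_p$ at $p$.

We claim that if $w$ is passive, then every evaluation function $\epsilon$ of $F_w$ is an evaluation function of $F_v$. Let $\xi$ be a tangent vector to $U$ near $y$ with $dx_{p'}(\xi)=0$. Its normal field along $C_w$ vanishes at $p'$. Since $N_w$ is trivial, it vanishes identically, and $d\epsilon(\xi)=0$ by \eqref{deriv}. Thus $\epsilon$ factors locally through the submersion $x_{p'}$. It therefore factors through $x_e$, and so through $x_p$. Write $\epsilon=h\circ x_p$ with $h$ holomorphic on an open subset of $Z_v$, and let $z$ be a local equation of $Z_p$. By transversality, the section defined by $z$ is $p$. This proves the claim.

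Let $\cB$ consist of the root and the vertices which are not passive. An evaluation function of the map to $\PP$ is an evaluation function of some $F_w$. Moving towards the root, we find that it is an evaluation function of some $F_v$ with $v\in\cB$.

It remains to count $\cB$. By Proposition \ref{count}, at most $D$ vertices fail one of the first two conditions. Suppose that $Z_p$ is a divisor tangent to $f_v$ at $p$. Then all normal fields coming from $T_yU$ take their value at $p$ in the hyperplane $TZ_p/TC_v$ of $N_v|_p$. Choose $r_v$ of these fields which are generically independent. Their determinant is a non-zero section of $\det N_v$ and vanishes at every such $p$. So there are at most $\delta_v$ such points on $C_v$, and at most $D$ in all.
\end{proof}

\subsection{Two bounds on jets}

Let $\ft=(t_1,\dots,t_d)\subset\CC[t_1,\dots,t_d]$. Fix $K\geq1$ and put
\[
A=\CC[t_1,\dots,t_d]/\ft^{K+1}.
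\]
Local coordinates at a smooth point of a $d$-dimensional variety identify $K$-jets of functions with elements of $A$.

\begin{defn}[Realizable tuple]
A tuple of elements of $A$ is \emph{realizable} if it consists of the $K$-jets, in some holomorphic coordinates, of evaluation functions at a general point of a $d$-dimensional maximal family of genus $g$ in a target of dimension at most $n$.
\end{defn}

In both proofs below we fix a vertex $v$ and drop it from the notation, except in $g_v$. Thus $f:C\to Z$ is an immersion whose normal bundle $N$ has rank $r$ and degree $\delta$. There is an injection $\cO_C^r\to N$ whose cokernel has length $\delta$. Let $\cC_A$ be the restriction of $\cC_v$ to $\Spec A\subset U$. In the analytic topology, let $\cI$ be the kernel of $f^{-1}\cO_Z\to\cO_C$. Then $\cI^j/\cI^{j+1}=S^jN^\vee$. Pullback by $F$ sends $\cI$ into $\ft\,\cO_{\cC_A}$, and so kills $\cI^{K+1}$.

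\subsubsection{\textit{The linear span}}

\begin{propn}\label{linear}
The entries of a realizable tuple span a subspace of $A$ of dimension at most
\[
(2K+4)\,D\binom{K+n-1}{n-1}.
\]
\end{propn}
\begin{proof}
Put $\mathcal G=f^{-1}\Omega^1_Z/\cI^{K+1}f^{-1}\Omega^1_Z$. Pullback of forms, followed by the trace, gives a $\CC$-linear map
\[
\rho:H^1(C,\mathcal G)\longrightarrow H^1(\cC_A,\omega_{\cC_A/A})\longrightarrow A .
\]
This is a finite-order version of the transform of \cite{AN}.

Let $(p,z,h)$ define an evaluation function $\epsilon$. The form $h\,dz/z$ is a section of $\mathcal G$ on a punctured disc around $p$. It gives a \v Cech class for the cover of $C$ by the disc and $C\setminus\{p\}$. Its pullback has a simple pole along $\sigma$ with residue $h\circ F\circ\sigma$. So $\rho$ sends this class to the $K$-jet of $\epsilon$, up to a universal sign. Hence the jets of the evaluation functions of $F$ span a space of dimension at most $h^1(\mathcal G)$.

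The sheaf $\mathcal G$ is filtered with quotients $S^jN^\vee\otimes f^*\Omega^1_Z$ for $0\leq j\leq K$. Serre duality and the sequence $0\to\cO_C\to f^*T_Z\otimes\omega_C\to N\otimes\omega_C\to0$ give
\[
h^1(\mathcal G)\leq\sum_{j=0}^K\Bigl(h^0(S^jN)+h^0(S^jN\otimes N\otimes\omega_C)\Bigr).
\]
If a bundle $G$ of rank $R$ contains $\cO_C^R$ as a subsheaf, then $h^0(G)\leq R+\deg G$ and $h^0(G\otimes\omega_C)\leq Rg_v+\deg G$. Let $R_j$ be the rank of $S^jN$. We have $\deg S^jN\leq jR_j\delta$ and $\deg(S^jN\otimes N)=(j+1)R_j\delta$. Since $\sum_{j\leq K}R_j=\binom{K+r}{r}$, we obtain
\[
h^1(\mathcal G)\leq\binom{K+r}{r}\bigl((2K+1)\delta+rg_v+1\bigr).
\]
Now sum over the set $\cB$ of Proposition \ref{few}. The binomial factors are at most $\binom{K+n-1}{n-1}$. By Proposition \ref{count}, the other factors add up to at most
\[
(2K+1)D+(n-1)g+2D+1\leq(2K+4)D .\qedhere
\]
\end{proof}

\subsubsection{\textit{The number of parameters}}

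When $d=n$, this bound is of the same order as $\dim A$. To reach that case we use the fact that a single evaluation function depends on far fewer parameters than a linear combination of them does.

\begin{propn}\label{nonlinear}
There is a constant $c=c(d,g,n)$ with the following property. For all $K,M\geq1$, the realizable $M$-tuples lie in a Zariski closed subset $\Sigma\subset A^M$ with
\[
\dim\Sigma\leq c\,(K^{d+1}+MK^{n-1}).
\]
\end{propn}
\begin{proof}
Consider finitely many evaluation functions of $F=F_v$, given by triples $(p,z,h)$. We first find coordinates on $Z$ which serve at all these points and whose poles along the curve are controlled.

Choose another point $p_0\in C$, and a function $z_0$ near $f(p_0)$ whose restriction to $C$ has a simple zero there. Let $\sigma_0$ be the resulting section of $\cC_A$. Put $b=KD+2g+1$. Let $\mathcal L$ be the sheaf obtained from $f^{-1}\cO_Z/\cI^{K+1}$ by allowing the denominator $z_0^b$ at $p_0$. Pullback defines a map
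\[
F^*:H^0(C,\mathcal L)\longrightarrow H^0(\cC_A,\cO(b\sigma_0)).
\]
For $p\neq p_0$, the kernel of $\mathcal L\to\cO_{Z,f(p)}/\fm^2$ is filtered with quotients
\[
\cO_C(bp_0-2p),\qquad N^\vee(bp_0-p),\qquad S^jN^\vee(bp_0)\quad(2\leq j\leq K).
\]
Let $\Delta$ be the divisor, of degree $\delta\leq D$, on which the determinant of $\cO_C^r\to N$ vanishes. Then $N^\vee$ contains $\cO_C(-\Delta)^r$. Each quotient above therefore has a subsheaf of full rank which is a sum of line bundles of degree at least $b-KD-2=2g-1$. So the kernel has no $H^1$, and $H^0(\mathcal L)\to\cO_{Z,f(p)}/\fm^2$ is onto.

Choose general $\phi_0,\dots,\phi_r\in H^0(\mathcal L)$. For each of our triples, both $(d\phi_0,\dots,d\phi_r)$ and $(dz,d\phi_1,\dots,d\phi_r)$ are bases of the cotangent space at $f(p)$. Lift the $\phi_i-\phi_i(p)$ to coordinates $u_i$ on $Z$. The hypersurface $z=0$ is then a graph $u_0=\gamma(u_1,\dots,u_r)$ with $\gamma(0)=0$, and $h$ restricts on it to a function $\theta(u_1,\dots,u_r)$. Write $\bar u_i=F^*\phi_i-\phi_i(p)$. The section $\sigma$ is the unique $A$-point of $\cC_A$ through $p$ at which
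\begin{equation}\label{hensel}
\bar u_0-\gamma(\bar u_1,\dots,\bar u_r)=0,
\end{equation}
and the jet of the evaluation function is
\begin{equation}\label{value}
\theta\bigl(\bar u_1(\sigma),\dots,\bar u_r(\sigma)\bigr)\in A .
\end{equation}
Since $\bar u_i(\sigma)\in\ft A$, we may truncate $\gamma$ and $\theta$ to polynomials of degree at most $K$.

This description no longer involves $Z$, and we can count its parameters. For each $g'\leq g$, fix a smooth scheme $T_{g'}$ of finite type with a smooth surjection onto the stack of one-pointed smooth curves of genus $g'$. Every such curve over $A$ comes from an $A$-point of $T_{g'}$. The tuples of $r+1$ sections of $\cO(b\sigma_0)$ form a vector bundle $T'$ over $T_{g'}$, of rank $(r+1)(b+1-g')$. The data $(\cC_A,\sigma_0,F^*\phi_0,\dots,F^*\phi_r)$ thus come from a point of the jet scheme
\[
P_{g',r}=\Mor(\Spec A,T'),\qquad \dim P_{g',r}=\dim T'\cdot\dim_\CC A=O(K^{d+1}).
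\]
Let $P'_{g',r}\to P_{g',r}$ parametrize, in addition, a point $p\neq p_0$ of the central curve and polynomials $\gamma,\theta$ as above, such that the left side of \eqref{hensel} has a simple zero at $p$ on the central curve. Its fibres have dimension at most $1+2\binom{K+r}{r}=O(K^{n-1})$. Hensel's lemma solves \eqref{hensel} uniquely and compatibly with base change. So \eqref{value} defines a morphism from $P'_{g',r}$ to the affine space $A$.

By Proposition \ref{few}, a realizable $M$-tuple is obtained from at most $2D+1$ points of the schemes $P_{g',r}$, together with $M$ points of the schemes $P'_{g',r}$ lying over them. There are finitely many ways to choose the indices $(g',r)$ and to distribute the $M$ points. Each choice gives a scheme of finite type, of dimension $O(K^{d+1}+MK^{n-1})$, with a morphism to $A^M$. We take $\Sigma$ to be the closure of the union of the images.
\end{proof}

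\section{The Singularities of the Moduli Spaces}\label{Singularities}

The bounds of Section \ref{Families} concern general points, where the reduced moduli space is smooth. We now carry them to singular points, and test them against singularities whose local rings need many generators.

\subsection{Two families of singularities}

Let $d,k\geq2$.

\begin{defn}[Veronese cone]
The \emph{Veronese cone} $\CC^d/\mu_k$ is the germ at the origin of the quotient of $\CC^d$ by the scalar action of the $k$-th roots of unity.
\end{defn}

\begin{defn}[Pinched space]
Let $V\subset\ft^k/\ft^{2k}$ be a linear subspace, with preimage $\widetilde V\subset\ft^k$. The \emph{pinched space} $S_V$ is the germ at the origin of $\Spec(\CC\oplus\widetilde V)$.
\end{defn}

Since $\widetilde V\cdot\widetilde V\subset\ft^{2k}$, the space $\CC\oplus\widetilde V$ is a subalgebra of $\CC[t_1,\dots,t_d]$. It has finite codimension, and so is finitely generated. Each germ $S$ in these two families is reduced and irreducible of dimension $d$, and is singular exactly at the origin. Each comes with a finite surjection $\nu:(\CC^d,0)\to S$ which is a local isomorphism away from the origin.

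\subsection{The failure of Murphy's law}

\begin{thm}\label{Main}
Fix $g\geq0$ and $n\geq2$, and let $W$ range over the targets of dimension at most $n$.
\begin{enumerate}
\item[(i)] Every singularity of dimension $d<n$ is a germ of some $H_g(W)$.
\item[(ii)] If $d\geq n$ and $k$ is large, there is a subspace $V\subset\ft^k/\ft^{2k}$, defined over $\QQ$, such that $S_V$ does not appear on a branch of any $H_g(W)$.
\item[(iii)] If $\CC^d/\mu_k$, with $d,k\geq2$, appears on a branch of some $H_g(W)$, then
\begin{equation}\label{ineq}
\binom{k+d-1}{d-1}\leq(2k+4)\bigl(d+(n-1)g\bigr)\binom{k+n-1}{n-1}.
\end{equation}
\end{enumerate}
\end{thm}

\noindent\textit{Proof.} For (i), represent the singularity by an affine scheme $Y$ of dimension $d$. Let $\overline Y$ be a projective closure, let $C$ be a smooth curve of genus $g$, and take $W=\overline Y\times C$. The graphs of maps $C\to Y$ form an open subscheme $\Mor(C,Y)\cong Y$ of $H_g(W)$.

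The other two parts rest on the following lemma, which removes the smooth parameters.

\begin{lemma}\label{limit}
Let $S$ be a Veronese cone or a pinched space which appears on a branch of $H_g(W)$. Then $\fm_S$ has generators $\psi_1,\dots,\psi_l$ such that, for every $K$, the tuple of $K$-jets of the $\nu^*\psi_i$ is a limit of realizable tuples.
\end{lemma}
\begin{proof}
Let $B$ be a branch with $B\times\CC^a\cong S\times\CC^b$. Comparing singular loci shows that $\Sing B$ is smooth, of dimension $s=b-a$. By repeated use of Lemma \ref{span}, we can choose evaluation functions $\epsilon_1,\dots,\epsilon_s$, taken at distinct points, which restrict to coordinates on $\Sing B$. They are given by affine-linear functions $z_j,h_j$ and sections $\sigma_j$. Subtracting constants, we may assume that they vanish at the base point. Extend them to evaluation functions $\epsilon_1,\dots,\epsilon_l$ which generate $\fm_B$.

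Put $\Phi=(\epsilon_1,\dots,\epsilon_s)$ and consider
\[
(\mathrm{pr}_S,\Phi,\mathrm{pr}_{\CC^a}):B\times\CC^a\longrightarrow S\times\CC^s\times\CC^a .
\]
The kernel of $d\,\mathrm{pr}_S$ is the tangent space of $\Sing B\times\CC^a$, on which the other components have injective differential. So this map is a closed embedding. Its target is reduced and irreducible, of the same dimension as its source, so it is an isomorphism. Restricting to $0\in\CC^a$, we identify $B$ with $S\times\CC^s$ in such a way that $\Phi$ is the second projection. Let $\psi_i$ be the restriction of $\epsilon_i$ to $S\times\{0\}$. These functions generate $\fm_S$.

The pairs $(x,\tau)\in\CC^d\times\CC^s$ for which $x\neq0$ and $(\nu(x),\tau)$ lies on no other branch of $H_g(W)$ are dense near the origin. Fix such a pair, and let $\Lambda_j$ be the closure of $\{z_j=0,\ h_j=\tau_j\}$. Mark the curve $(\nu(x),\tau)$ by the sections $\sigma_j$. This gives a point of $H_g(W;\Lambda)$.

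Near this point, the condition $z_j(q_j)=0$ forces $q_j=\sigma_j$, and the remaining conditions say that $\Phi=\tau$. So the germ of $H_g(W;\Lambda)$ there is the smooth $d$-dimensional germ of $S\times\{\tau\}$. After moving $x$ slightly, we are at a general point of a $d$-dimensional maximal family, and $\nu$ supplies local coordinates. The $K$-jets at $x$ of the functions $\epsilon_i(\nu(\,\cdot\,),\tau)$ therefore form a realizable tuple. Now let $(x,\tau)$ tend to the origin.
\end{proof}

\noindent\textit{Completion of the proof of Theorem \ref{Main}.} For (iii), take $K=k$. The $k$-jets of any generators of the maximal ideal of $\CC^d/\mu_k$ span the forms of degree $k$, a space of dimension $\binom{k+d-1}{d-1}$. An upper bound on the rank of a tuple passes to limits. So \eqref{ineq} follows from Lemma \ref{limit} and Proposition \ref{linear}.

For (ii), put
\[
K=2k-1,\qquad L=\dim\ft^k/\ft^{2k},\qquad M=\lfloor L/2\rfloor .
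\]
Let $\mathrm{Gr}$ be the Grassmannian of $M$-dimensional subspaces of $\ft^k/\ft^{2k}\subset A$. Since $k^d/(d-1)!\leq L\leq(2k)^d$, its dimension $M(L-M)$ is at least a positive constant times $k^{2d}$. On the other hand $d\geq n\geq2$, so the set $\Sigma$ of Proposition \ref{nonlinear} satisfies
\[
\dim\Sigma=O(k^{d+1}+k^{d+n-1})=O(k^{2d-1}).
\]
For large $k$, the subspaces which have a basis belonging to $\Sigma$ therefore lie in a proper closed subset of $\mathrm{Gr}$. The rational points of $\mathrm{Gr}$ are Zariski dense, so we may choose $V$ outside this subset and defined over $\QQ$.

Taking $K$-jets maps $\fm_{S_V}$ onto $V$ and kills $\fm_{S_V}^2$. Among any generators of $\fm_{S_V}$ there are thus $M$ whose jets form a basis of $V$. If $S_V$ appeared on a branch of some $H_g(W)$, then Lemma \ref{limit} would place such a basis in the closed set $\Sigma$. This contradicts the choice of $V$. \qed

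\bigskip

Inequality \eqref{ineq} fails for $k=2$ and $d$ large. It also fails for fixed $d\geq n+2$ and $k$ large. Read the other way, it shows that the genus needed to produce $\CC^d/\mu_k$ in dimension $n\leq d-2$ grows at least like $k^{d-n-1}$.

Stable maps may be ramified or contract components, but they reduce to embedded curves at the cost of three dimensions.

\begin{corol}\label{maps}
Fix $g$ and $n$. Parts (ii) and (iii) of Theorem \ref{Main}, with $n$ replaced by $n+3$, hold for the stacks $\Mbar_{g,m}(X,\beta)$, where $X$ is any projective scheme of dimension at most $n$ and $m,\beta$ are arbitrary. In particular, Murphy's law fails for the disjoint union of all these stacks. In genus zero, $\CC^d/\{\pm1\}$ does not appear on a branch if $d\geq8(n+3)(n+4)$.
\end{corol}
\begin{proof}
Let $\mathfrak M_g(X)$ be the algebraic stack of all maps from connected nodal curves of genus $g$ to $X$. Forgetting the markings, without stabilizing, defines a smooth morphism $\Mbar_{g,m}(X,\beta)\to\mathfrak M_g(X)$.

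Given $f:C\to X$, embed $C$ by a sufficiently ample line bundle and project generically. This gives an embedding $\iota:C\to\PP^3$ with $H^1(\iota^*\cO(1))=0$. The Euler sequence then gives $H^1(\iota^*T_{\PP^3})=0$. Hence $H_g(X\times\PP^3)\to\mathfrak M_g(X)$ is smooth at the curve $(f,\iota)(C)$. Every germ of $\Mbar_{g,m}(X,\beta)$ thus has the same type as a germ of $H_g(X\times\PP^3)$, and the theorem applies. For $k=2$ and $g=0$, inequality \eqref{ineq} with $n+3$ in place of $n$ reads $d+1\leq8(n+3)(n+4)$.
\end{proof}

The corollary concerns the stacks. Their coarse moduli spaces have further quotient singularities, about which we make no claim. The theorem also applies to $\Mor(C,X)$ for a fixed smooth curve $C$ of genus $g$, since this scheme is open in $H_g(C\times X)$.

\subsection{Smooth targets}

The targets used for Theorem \ref{Main}(i) are singular. If nilpotents are ignored, two more dimensions are enough to make them smooth.

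\begin{propn}\label{smooth}
Let $C$ be a smooth projective curve of genus $g$, and let $Y$ be a reduced affine scheme of finite type and dimension at most $d$. There is a smooth projective variety $X$ of dimension $d+3$ such that $Y$ is an open subscheme of $H_g(X)_{\mathrm{red}}$, parametrizing curves isomorphic to $C$.
\end{propn}
\begin{proof}
Choose a finite map $\ell:Y\to\Aff^d$ and a closed embedding $Y\subset H^0(C,\mathcal A)$, for some line bundle $\mathcal A$. Let $\pi:E\to C$ be the total space of $\cO_C^d\oplus\mathcal A$. A point $y\in Y$ gives a section $u_y=(\ell(y),y)$ of $E$. The resulting map $Y\times C\to E$ is finite, because its composite to $\Aff^d\times C$ is finite. Let $Z\subset E$ be its image.

Every section of $E$ which lies in $Z$ is some $u_y$. Indeed, its preimage in $Y\times C$ contains a complete irreducible curve. Since $Y$ is affine, this curve has the form $\{y\}\times C$.

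Fix $p\in C$ with local parameter $z$. As $\pi$ is affine, $\pi^*\cO(p)$ is ample. So for some $a\geq0$ the set $Z$ is the common zero set of sections $G_1,\dots,G_l$ of $\pi^*\cO(ap)$, which we regard as functions with poles along $\pi^{-1}(p)$. Put $b=l(a+1)+1$ and
\[
G=\sum_{i=1}^l z^{i(a+1)}G_i\in H^0\bigl(E,\cO_E/\pi^*\cO(-bp)\bigr).
\]
The image of $G$ in $H^1(E,\pi^*\cO(-bp))$ defines a torsor $X^\circ\to E$ under $\pi^*\cO(-bp)$. This is a smooth quasi-projective variety of dimension $d+3$. Let $X$ be a smooth projective compactification. The sections of $X^\circ\to C$ form an open subscheme of $H_g(X)$.

A section $u$ of $E$ lifts to $X^\circ$ if and only if $G(u)$ is constant modulo $z^b$. The lift is unique, since $H^0(\cO_C(-bp))=0$. The same holds in families, so the sections of $X^\circ$ form a closed subscheme of the affine space of sections of $E$.

A non-zero element of $H^0(\cO_C(ap))$ has order between $-a$ and $0$ at $p$. The non-zero terms $z^{i(a+1)}G_i(u)$ therefore have distinct orders, all between $1$ and $b-1$. So $u$ lifts exactly when every $G_i(u)$ vanishes, that is, when $u=u_y$ for some $y$. Since $y\mapsto u_y$ is a closed embedding, the reduced scheme of sections is $Y$.
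\end{proof}

For an arbitrary closed subscheme $Y\subset\Aff^e$, one can run this construction with $E=\Aff^e\times C$, with $a=0$, and with the equations of $Y$ as the $G_i$. The scheme of sections is then exactly $Y$, and $\dim X=e+2$. Thus Murphy's law does hold in each genus for smooth targets of unbounded dimension. In bounded dimension, however, the nilpotents in Proposition \ref{smooth} cannot be prescribed, even when $d=0$.

\begin{propn}\label{fat}
Let $X$ be a smooth projective variety of dimension $n$. If a germ of $\Mor(\PP^1,X)$ has the same type as $\Spec\CC[x_1,\dots,x_e]/(x_1,\dots,x_e)^2$, then $e\leq2n$.
\end{propn}
\begin{proof}
Let $f$ be the map in question. Put $\mathcal E=f^*T_X=\bigoplus_{i=1}^n\cO(a_i)$ and $T=H^0(\mathcal E)$. Try to extend the universal first-order deformation of $f$ to second order, chart by chart. The discrepancies on overlaps are given by the second derivatives of the coordinate changes of $X$. The obstruction $S^2T\to H^1(\mathcal E)$ is thus the product $S^2T\to H^0(S^2\mathcal E)$, followed by cup product with a class in $H^1(\mathcal Hom(S^2\mathcal E,\mathcal E))$.

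The quadrics in the ideal of the tangent cone are the components of this obstruction. Each of them therefore factors through the image $T\cdot T$ of $S^2T$ in $H^0(S^2\mathcal E)$. By hypothesis, these quadrics form the space $S^2Q$ for a subspace $Q\subset T^\vee$ of dimension $e$.

Let $w_0,w_1$ be homogeneous coordinates on $\PP^1$. Let $T_0\subset T$ be spanned by the sections $w_0^{a_i},w_1^{a_i}$ of the summands with $a_i\geq0$, so that $\dim T_0\leq2n$. If $0\leq a_i\leq a_j$, every monomial of degree $a_i+a_j$ is divisible by $w_0^{a_i}$ or by $w_1^{a_i}$. Hence $T_0\cdot T=T\cdot T$. If $e>2n$, some non-zero $\lambda\in Q$ vanishes on $T_0$. The quadric $\lambda^2$ then vanishes on $T_0\cdot T$, so it is zero. This is a contradiction.
\end{proof}

\subsubsection*{\textit{Example: a family of quadric cones}}

It is instructive to see how the obvious attempt to produce $\CC^d/\{\pm1\}$ on a threefold goes wrong. Let $W$ be a projective closure of the hypersurface $y_1y_3=y_2^2$ in the total space of $\cO_{\PP^1}(2a)^3$. Its sections over $\PP^1$ are the triples $q\cdot(u^2,uv,v^2)$, where $q,u,v$ are binary forms of degrees $2j$, $a-j$, $a-j$. Each $0\leq j\leq a$ gives an irreducible family of dimension $d=2a+2$.

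The family with $j=0$ is a branch of $H_0(W)$ at the zero section, and its normalization is $\CC^d/\{\pm1\}$. But the local ring of this branch is generated by the $3(2a+1)$ coefficients of $u^2$, $uv$ and $v^2$, whereas $\CC^d/\{\pm1\}$ needs $d(d+1)/2$ generators. The number of generators available grows linearly in $d$, in agreement with Proposition \ref{linear}.

\section{Conclusions \& Open Questions}\label{Conclusion}

We have shown that fixing the genus and the dimension imposes conditions on the singularities of a moduli space of curves, whatever the target and the degree. Theorem \ref{Main} determines the dimension in which these conditions begin for nodal curves in arbitrary targets, and Corollary \ref{maps} extends the failure of Murphy's law to stable maps. We end with three questions which our arguments do not answer.

\subsection{The remaining dimensions}

For smooth targets of dimension $n$, every reduced singularity of dimension at most $n-3$ occurs up to nilpotents, and some singularity of dimension $n$ does not. We have not decided dimensions $n-2$ and $n-1$.

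For stable maps to arbitrary targets of dimension $n$, constant maps already give every singularity of dimension at most $n$. The cases left open there are $n+1$ and $n+2$. This gap comes from the auxiliary embedding in $\PP^3$.

\subsection{Normalizations}

Our obstruction concerns generators of the local ring, and normalization changes these. In the example above, every $\CC^d/\{\pm1\}$ with $d$ even is the normalization of a branch of a space of rational curves on a threefold. We do not know whether some normal singularity is excluded even in this weaker sense.

\subsection{Positive characteristic}

Section \ref{Families} uses resolution of singularities to choose the models $Z_v$. It also uses generic smoothness to see that their normal bundles are generically generated. The second fact can fail for an inseparable family of curves, and with it the bound $\delta_v\geq0$. Whether such families can produce the singularities which are forbidden over $\CC$ is a separate problem.

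\end{document}
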